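# A Constant-Time Gaussian Mechanism with Optimal Error under Continual Observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the private release of selected entries of a vector that changes over $T$ time steps. Pagh and Sejer showed that the noise of the Gaussian binary tree mechanism can be sampled in constant time per query, however many steps are skipped, using $O(\log T)$ words per entry. The variance of that noise is asymptotically about $5.1$ times the best possible for Gaussian noise.

We remove this loss. Our noise is exactly Gaussian, and its error is within an *additive* $o(1)$ of the optimum over all matrix factorizations. Queries take constant worst-case time. Each entry uses $O(\log T/\log\log T)$ words, in expectation and with high probability, and all entries share read-only tables of polylogarithmic size. The analysis also determines the optimum: the factorization norm of the counting matrix is
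$$\tfrac1\pi\big(\ln(16T/\pi)+\gamma_{\rm E}\big)+o(1)\approx\tfrac1\pi\ln T+0.702,$$
where $\gamma_{\rm E}$ is Euler's constant. The best previous upper bound had additive constant $0.846$.

## 1 Introduction

Under *continual observation*, a vector is released repeatedly while it is being updated, and all releases together must be differentially private. Accurate mechanisms add Gaussian noise that is correlated over time. When the vector is a large sketch, a query reads only a few entries, and an entry may go unread for a long time. We then want to sample only the noise values that are read, from a joint distribution that does not depend on which values those are.

The FastGaMe data structure of Pagh and Sejer [PS26, Theorem 3.1] does this in constant time for the binary tree mechanism. They ask whether the same is possible for more accurate factorizations.

**Optimal error in constant time.** Our main result, Theorem 3.1, shows that constant query time costs only an additive $o(1)$ in error compared with the best Gaussian noise, efficiently samplable or not. It also saves a factor $\log\log T$ in space per entry.

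There are two qualifications. The data structure needs shared tables of size $\operatorname{polylog}T$, and its space bound fails with probability at most $T^{-10}$. The noise distribution, privacy guarantee and query time have no failure probability. Theorem 3.3 has neither qualification, and comes within a factor $1+\varepsilon$ of the optimal error for any fixed $\varepsilon>0$.

**Sketches under continual observation.** Our data structure has the same interface as FastGaMe. Using it in a private linear sketch therefore divides the noise variance of every counter by $(\pi/(2\ln2))^2-o(1)\approx5.1$, with the same privacy and the same asymptotic update and query times.

### 1.1 Related Work

**Optimal factorizations.** Continual counting and the tree mechanisms originate in [DNPR10, CSS11]. Matoušek, Nikolov and Talwar [MNT20] bounded the error of every factorization from below by a nuclear norm. Henzinger, Kalinin and Upadhyay [HKU26] evaluated this bound and gave a factorization within about $0.14$ of it. To our knowledge these were the best bounds available. We show that the lower bound is tight up to $o(1)$.

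**Efficient noise generation.** Dvijotham et al. [DMPST24] come within an additive constant of the optimum using $O(\log^2T)$ time per step and memory per entry, and they ask whether less memory suffices. They also give a recursive construction that is optimal within a factor $1+o(1)$. Both constructions generate noise one step at a time.

| Reference | Error | Time | Words per entry |
|---|---|---|---|
| [PS26] | $2.27\cdot\frac1\pi\ln T$ | $O(1)$ per query | $O(\log T)$ |
| [DMPST24] | $(1+o(1))\frac1\pi\ln T$ | $\tilde O(\log T)$ per step | $\tilde O(\log T)$ |
| [DMPST24] | $\frac1\pi\ln T+1.066$ | $O(\log^2T)$ per step | $O(\log^2T)$ |
| [HKU26] | $\frac1\pi\ln T+0.846$ | dense factors | dense factors |
| Lower bound [MNT20, HKU26] | $\frac1\pi\ln T+0.702$ | any | any |
| **This paper** | $\frac1\pi\ln T+0.702$ | $O(1)$ per query | $O(\log T/\log\log T)$ |

*Figure 1. Error is $\sqrt{2\rho}$ times the largest standard deviation under $\rho$-zCDP. Constants are rounded and lower-order terms are omitted. Our space bound holds in expectation and with high probability, and excludes the shared tables.*

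### 1.2 Definitions

**Problem definition and notation.** Times are $0,\dots,T-1$. A data set consists of updates $(t_j,x^{(j)})$ with $x^{(j)}\in\mathbb R^k$ and $\|x^{(j)}\|_2\le1$. Neighboring data sets differ by adding or removing one update. A query at time $t$ returns an entry of $\sum_{j:t_j\le t}x^{(j)}$ plus noise. Query times are nondecreasing. Each entry has its own independent copy of a noise vector $\nu\in\mathbb R^T$.

**Cost of a noise vector.** Let $M_T$ be the counting matrix, with entries $\mathbf 1\{t\ge s\}$. Let $N=Fz$, where $z$ is a standard Gaussian vector. We say that $N$ has *cost at most $K$* if

1. $\operatorname{Var}N(t)\le K$ for all $t$, and
2. for every $s$ there is a vector $y_s$ with $\|y_s\|_2^2\le K$ and $(Fy_s)_t=\mathbf 1\{t\ge s\}$ for all $t$.

The least possible cost is the factorization norm $\gamma_2(M_T)$, which we abbreviate $\gamma_T$.

If $N$ has cost at most $K$, then $\nu=\sqrt{K/(2\rho)}\,N$ has variance at most $K^2/(2\rho)$ and gives $\rho$-zero-concentrated differential privacy (zCDP). Indeed, the full release is a post-processing of the Gaussian mechanism [BS16] applied to $\sum_jy_{t_j}\otimes x^{(j)}$, whose sensitivity is at most $\sqrt K$. For the extension of Gaussian factorization mechanisms to adaptively chosen updates, see [DMRST22].

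Conversely, suppose Gaussian noise with covariance $\Sigma$ gives $\rho$-zCDP. Then every column of $M_T$ equals $\Sigma^{1/2}y$ for some $y$ with $\|y\|_2^2\le2\rho$. Hence some noise value has variance at least $\gamma_T^2/(2\rho)$.

**Machine model.** Following [PS26], we use a Word RAM with $\Omega(\log T)$-bit words, augmented with real registers that count as one word each. Words support the standard operations, including multiplication. Reals support arithmetic, square roots and comparisons, and a word can be converted to a real. A standard Gaussian, a uniform real in $[0,1]$ or a uniform word can be drawn in constant time.

Elementary functions are used only in preprocessing and initialization. There is no floor operation on reals. Privacy concerns the answers, not the internal state. Throughout, $T$ is sufficiently large.

### 1.3 Technical Overview

**The noise distribution (Section 2).** We start from a trigonometric factorization of the counting matrix. Its squared row and column norms are unequal, but their average matches the lower bound at every position away from the ends. We rewrite it in a localized band-limited frame, in the manner of Frazier and Jawerth [FJ85]. Localization lets us scale the noise differently in different places, which equalizes the two norms.

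We also leave small gaps in the time axis, so that the frame elements fit into the nodes of a tree. Unused positions appear for a different purpose in [AP23].

**Skipping time steps (Section 3).** The noise is a sum along a root-to-leaf path. Between two queries, all but four of the non-root terms either stay the same or are replaced by independent ones. We handle those terms with the Brownian bridge technique of [PS26].

**Sampling inside a node (Section 4).** Each remaining term is an inner product with about $(\log T)^{1/5}$ Gaussians. We replace these by discrete Gaussians packed into one word. The discretization is almost hidden by the continuous noise already present, as in lattice smoothing [MR07, Pei10]. A rarely taken branch at initialization removes the remaining discrepancy.

## 2 A Tree Mechanism with Optimal Gaussian Noise

Let $\Gamma(T)=\frac1\pi(\ln(16T/\pi)+\gamma_{\rm E})$ and $h=\lceil\log_2T\rceil$.

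**Theorem 2.1.** *For every fixed $\alpha\in(0,1]$, the noise vector $N$ defined in (2) below has cost at most $\Gamma(T)+O(h^{-\alpha}+(\log h)^2/h)$. Moreover,*
$$\gamma_T=\Gamma(T)+O\big((\log\log T)^2/\log T\big).$$

**A localized factorization.** Let $a_*\ge2$ be a power of two that divides $n$. An *atom* is a pair $e=(a,c)$ with *scale* $a\in\{1,2,4,\dots,a_*\}$ and *center* $c\in\{a,2a,\dots,n\}$. We index $M_n$ by *positions* $1,\dots,n$ and set
$$D(p)=\tfrac1\pi\ln\cot\tfrac{\pi p}{2n}.$$
The next lemma is proved in Appendix A.

**Lemma 2.2.** *There are a factorization $M_n=LR$, with inner index ranging over the atoms, and functions $G_a:\mathbb Z\to\mathbb R$ for $a<a_*$, such that the following hold for every fixed integer $\kappa\ge1$ and all $1\le p<n$.*

- *(a) Row $p$ of $L$ and column $p$ of $R$ have squared norms $\Gamma(n)-D(p)$ and $\Gamma(n)+D(p)$, respectively, up to an error $O(1/\min(p,n-p))$. Atoms of scale greater than $a$ contribute $O(\log(2n/a))$ to each.*
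- *(b) If $a<a_*$, then $|L_{p,e}|$ and $|R_{e,p}|$ are $O((1+|p-c|/a)^{-\kappa})$. Also, $|G_a(z)|=O((1+|z|/a)^{-\kappa})$ for $|z|\le n$.*
- *(c) If $a<a_*$ and $c<n$, then $|L_{p,e}-G_a(p-c)|=O((\min(p,n-p)/a)^{-\kappa})$. The sum of $G_a(z)^2$ over $z\in(-n,n]$ with $z\equiv p\pmod a$ does not depend on $p$.*
- *(d) Every atom satisfies $\sum_{q=2}^n(L_{q,e}-L_{q-1,e})^2\le\pi/a$.*

**Spreading out the time steps.** Let $r=\lceil h^\alpha\rceil$. Choose powers of two $B=2^b\in[h^6,2h^6)$ and $a_*\in[4T/r,8T/r)$, and define $H$ by $B^{H+1}\le T<B^{H+2}$. Fix a constant $\kappa$ with $r^{-\kappa}\le B^{-4}$.

For $0\le i\le H$, a *block of height $i$* consists of the times sharing a value of $\lfloor t/B^i\rfloor$. The set of all times is the only block of height $H+1$, called the *root*. We map time $t$ to position
$$p(t)=a_*+t+r\sum_{i=1}^HB^{i-1}\lfloor t/B^i\rfloor ,$$
and let $n$ be the least multiple of $a_*$ that is at least $p(T-1)+a_*$. Then
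$$T\le n\le T+rHT/B+3a_*=T(1+O(1/r)).$$
Since $p$ is strictly increasing, $(LR)_{p(t),p(s)}=\mathbf 1\{t\ge s\}$.

Write $p_v$ for the first position of a block $v$. For $1\le i\le H$, the definition of $p$ gives:

- **(P1)** Positions in different blocks of height $i$ differ by more than $rB^{i-1}$.
- **(P2)** Positions in the same block of height $i$ differ by at most $2B^i$.
- **(P3)** The position sets of the blocks of height $i$ are translates of one another by multiples of $B^{i-1}$. An incomplete last block is treated as an initial segment of a complete one.

**Assigning atoms to nodes.** The *height* of an atom of scale $a$ is $i=\min(H+1,1+\lceil\log_Ba\rceil)$. Thus
$$B^{i-2}<a<B^{i+1},\qquad\text{and}\qquad a\le B^{i-1}\ \text{ if } i\le H. \tag{1}$$
For $1\le i\le H+1$, the *nodes* at height $i$ are the blocks of height $i$. Their *cells* are the blocks of height $\max(i-4,0)$ inside them. A node has at most $B^5$ cells.

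An atom $e=(a,c)$ of height $i$ is *active* in such a cell $v$ if $|p_v-c|<ra/2$. At most $r$ atoms of each scale are active in a cell. By (P1) and (1), an atom is active in at most one node. Atoms of scale $a_*$ are active in every cell of the root, because $n\le2T\le ra_*/2$.

For $t\in v$, set $\hat L_{t,e}=0$ if $e$ is not active in $v$. Otherwise let $\hat L_{t,e}$ be a multiple of $B^{-4}$ within $B^{-4}$ of

- $L_{p_v,e}$, if $i=H+1$;
- $G_a(p_v-c)$, if $i\le H$, with the choice depending only on $a$ and $p_v-c$.

In the second case $ra\le a_*$, so every multiple of $a$ within $ra/2$ of $p_v$ is a center smaller than $n$. By (P3), all nodes at a given height therefore have the same coefficients.

The error made in replacing $L$ by $\hat L$ is a sum of small terms along tree paths.

**Lemma 2.3.** *There is a matrix $C$, with rows indexed by the blocks of height at most $H-3$, such that for all $t$ and $e$,*
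$$L_{p(t),e}-\hat L_{t,e}=\sum_{v\ni t}C_{v,e}\qquad\text{and}\qquad\sum_vC_{v,e}^2=O(1/B).$$

*Proof.* Let $e=(a,c)$ have height $i$. For a cell $v$ of a node at height $i$, put $C_{v,e}=L_{p_v,e}-\hat L_{t,e}$, where $t\in v$. For a block $v$ of smaller height than these cells, with parent $v^+$, put $C_{v,e}=L_{p_v,e}-L_{p_{v^+},e}$. Set all other entries to zero. The sum over $v\ni t$ telescopes as required.

By (1), an interval of length $a$ contains the first positions of $O(B^5)$ cells. There are thus $O(rB^5)$ cells in which $e$ is active, and each has $|C_{v,e}|=O(B^{-4})$ by the definition of $\hat L$ and Lemma 2.2(c). By Lemma 2.2(b), the other cells contribute $O(B^5r^{1-2\kappa})$ to the sum of squares. The total over all cells is $O(rB^{-3})$.

Now let $v$ have height $j\le i-5$. By (P2) and Cauchy–Schwarz, $C_{v,e}^2$ is at most $2B^{j+1}$ times the sum of $(L_{q,e}-L_{q-1,e})^2$ over the interval spanned by $v^+$. Each parent has at most $B$ children, so by Lemma 2.2(d) the blocks of height $j$ contribute at most $2\pi B^{j+2}/a$. Summing over $j$ gives $O(B^{i-3}/a)=O(1/B)$. ∎

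**The noise.** Take independent standard Gaussians $z_e$ and $\xi_{i,v}$. For $t$ in a cell $v$ of a node at height $i$, define
$$Y_i(t)=\sum_{e\text{ of height }i}\hat L_{t,e}\,z_e+\delta_{i,v}\,\xi_{i,v}.$$
At the root, set $\delta_{H+1,v}=1/h$.

For $i\le H$, Lemma 2.2(b,c) shows that the sum of $\hat L_{t,e}^2$ over atoms of height $i$ varies with $t$ by only $O(brB^{-4})$. We can therefore choose $\delta_{i,v}\in[1/h,2/h]$, in the same way in every node at height $i$, so that $\operatorname{Var}Y_i(t)$ equals a constant $V_i$.

Finally, for $t$ in a block $u$ of height $H$, let
$$N(t)=Y_{H+1}(t)+\lambda_u\sum_{i=1}^HY_i(t),\qquad\lambda_u=\sqrt{1+D(p_u)/\Gamma(n)}. \tag{2}$$

*Proof of Theorem 2.1.* Write $\Gamma=\Gamma(n)=\Gamma(T)+O(1/r)$ and $D_u=D(p_u)$. All positions in use lie in $[a_*,n-a_*]$, where $|D|=O(\log h)$ and $|D'|=O(1/a_*)$. Hence
$$\lambda_u^2=1+O(\log h/h).$$
By (P2) and Lemma 2.2(a), for $t\in u$ the squared row and column norms at $p(t)$ are $\Gamma\mp D_u+O(1/h)$. Root atoms contribute $O(\log(n/B^{H-1}))=O(\log h)$ to each.

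*Variance.* There are $O(rh)$ atoms active at time $t$. By Lemma 2.3, each has $|\hat L_{t,e}-L_{p(t),e}|=O(\sqrt{h/B})$. These differences form a vector of norm $O(h^{-3/2})$, while rows of $L$ have norm $O(\sqrt h)$. Replacing $L$ by $\hat L$ thus adds at most $O(1/h)$ to the variance. The variables $\xi$ add a further $O(1/h)$. For $t\in u$ we obtain
$$\operatorname{Var}N(t)\le\lambda_u^2(\Gamma-D_u)+O\big(|\lambda_u^2-1|\log h+1/h\big)\le\Gamma+O\big((\log h)^2/h\big),$$
since $\lambda_u^2(\Gamma-D_u)=\Gamma-D_u^2/\Gamma$.

*Sensitivity.* Fix a time $s\in u$. For an atom that is active somewhere, let $\lambda_e$ be the factor multiplying its node in (2), so that $\lambda_e=1$ at the root. We define $y_s$ by two kinds of shifts.

- Shift $z_e$ by $R_{e,p(s)}/\lambda_e$ for each such atom.
- For each block $v$ of height $j\le H-3$, shift $\xi_{j+4,v}$ by $(CR)_{v,p(s)}$ divided by the coefficient of that variable in (2). This coefficient is at least $1/(2h)$.

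By Lemma 2.3, these shifts change $N(t)$ by
$$(\hat LR)_{t,p(s)}+\sum_{v\ni t}(CR)_{v,p(s)}=(LR)_{p(t),p(s)}=\mathbf 1\{t\ge s\}.$$

We have $\sum_e|R_{e,p(s)}|=O(h)$. Indeed, each scale below $a_*$ contributes $O(1)$ by Lemma 2.2(b), and the at most $r$ atoms of scale $a_*$ contribute $O(\sqrt{rh})$. Lemma 2.3 now shows that the shift of $\xi$ has squared norm $O(h^2\cdot h^2/B)=O(1/h)$.

A non-root atom that is active outside $u$ has $|p(s)-c|>ra/2$ by (P1). By Lemma 2.2(b), such atoms contribute $O(hr^{1-2\kappa})=O(1)$ to the squared column norm. Together with the root atoms they contribute $O(\log h)$, and every other shifted atom has $\lambda_e=\lambda_u$. Therefore
$$\|y_s\|_2^2\le\lambda_u^{-2}(\Gamma+D_u)+O\big((\log h)^2/h\big)=\Gamma+O\big((\log h)^2/h\big).$$
This proves the bound on the cost. Taking $\alpha=1$ gives the upper bound on $\gamma_T$.

For the lower bound we use the inequality of [MNT20], in the form stated in [HKU26]:
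$$\gamma_T\ge\frac1{2T}\sum_{j=1}^T\csc\frac{(2j-1)\pi}{4T+2}.$$
Replacing $4T+2$ by $4T$ decreases every term, and the resulting expression is $\Gamma(T)+O(1/T)$ by (4) in Appendix A. ∎

## 3 Fast Sampling under Continual Observation

We treat a single entry. For $k$ entries we run $k$ independent copies that share the same tables.

**Theorem 3.1.** *For every $\rho>0$ there is a centered Gaussian vector $\nu\in\mathbb R^T$ with the following properties.*

- *Adding $\nu$ to the prefix sums satisfies $\rho$-zCDP.*
- *For all $t$, $\operatorname{Var}\nu(t)\le\big(\gamma_T+O((\log T)^{-1/5})\big)^2/(2\rho)$.*
- *For any times $t_1\le t_2\le\cdots$, given on-line, the values $\nu(t_j)$ can be sampled exactly in $O(1)$ worst-case time each.*
- *The space and initialization time of the sampler are $O(\log T/\log\log T)$, both in expectation and with probability at least $1-T^{-10}$. It also uses read-only tables that depend only on $T$ and are built in $\operatorname{polylog}T$ time and space.*

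The proof reduces sampling along a path to sampling within one node. A *cursor* for height $i$ returns the values of a fresh, independent copy of the process $Y_i$ on one node, at any increasing sequence of cells. The reduction works for every power of two $B\ge2$ and every $H=O(\log T)$, with nodes and cells defined as above.

**Lemma 3.2.** *Let $Y_1,\dots,Y_H$ be centered Gaussian processes such that $Y_i$ is constant on cells and has constant variance $V_i>0$. Suppose the restrictions to nodes are mutually independent, and identically distributed at each height. Then $\sum_iY_i(t)$ can be sampled exactly at nondecreasing times, using $O(1)$ time and $O(1)$ cursor operations per query. The sampler stores $O(H)$ words and at most one cursor per height. It reads tables of the partial sums of the $V_i$ and of the covariances $\Sigma_i(v,v')$ between cells of a node.*

*Proof.* **Data structure.** Let $\ell$ be the last query time. For $0\le i\le H$, put
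$$S_i=\sum_{i<j\le H}Y_j(\ell),\qquad w_i=\sum_{i<j\le H}V_j.$$
We store $S_i$ for a set of *valid* indices, kept as a bit mask, which always contains $0$ and $H$. Each height is *open* or *closed*. An open height $i$ has a cursor, and both $i-1$ and $i$ are valid. The first query sets $S_H=0$, draws $S_0\sim\mathcal N(0,w_0)$, and leaves all heights closed. A repeated query returns $S_0$.

**Update rule.** For $t>\ell$, let $d\le H$ be the largest height at which $t$ and $\ell$ lie in different blocks, and let $d'=\min(d+4,H)$. At heights above $d'$ the cell is unchanged. At heights in $(d,d']$ the cell changes within the same node. At heights up to $d$ the node changes. We perform four steps.

1. Make each of $d,\dots,d'$ valid in turn. If $i$ is invalid, find the nearest valid indices $i^-<i<i^+$, put $\theta=(w_i-w_{i^+})/(w_{i^-}-w_{i^+})$, and draw
$$S_i\sim\mathcal N\big(S_{i^+}+\theta(S_{i^-}-S_{i^+}),\ \theta(1-\theta)(w_{i^-}-w_{i^+})\big).$$
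2. Open each closed height $i\in(d,d']$. Let $v_0$ be the cell of $\ell$, and let $y=S_{i-1}-S_i$. Start a cursor $Y'$ and read $Y'(v_0)$. From now on, the value of this node at cell $v$ is
$$Y'(v)+\frac{\Sigma_i(v,v_0)}{V_i}\big(y-Y'(v_0)\big). \tag{3}$$
3. For $i=d',d'-1,\dots,d+1$, obtain $Y_i(t)$ from (3) and set $S_{i-1}=S_i+Y_i(t)$.
4. Close heights $1,\dots,d$ and invalidate indices $1,\dots,d-1$. Draw $S_0\sim\mathcal N(S_d,w_0-w_d)$, set $\ell=t$, and return $S_0$.

Finding $d$ and $i^\pm$ and updating the masks take $O(1)$ word operations [FW93].

**Correctness.** Imagine that all the processes are drawn in advance, and that each sampling step reveals a linear function of them. We must check that each step uses the conditional law given everything revealed earlier. The invariant is that the revealed information is equivalent to:

- (i) some functions of nodes that end before $\ell$;
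- (ii) for each open height, the values of its current node at the cells visited by its cursor;
- (iii) for each run of closed heights between consecutive valid indices, the sum of $Y_i(\ell)$ over the run.

These pieces of information involve disjoint sets of nodes, so the conditional law factorizes over them.

Step 1 splits a sum of type (iii), and uses the conditional law of a partial sum of independent Gaussians given their total. Step 2 turns a one-term sum into information of type (ii).

The process $Y'(v)-\Sigma_i(v,v_0)Y'(v_0)/V_i$ is uncorrelated with $Y'(v_0)$, and hence independent of it. So (3) has the law of the node conditioned on having value $y$ at $v_0$; this is known as Matheron's rule. Step 3 therefore uses the correct conditional law.

In Step 4, the old nodes at heights up to $d$ pass to type (i). Since $d$ is valid, no sum mixes them with surviving nodes. The new nodes at these heights begin after $\ell$, so they are independent of everything revealed so far. If $d>0$, their sum is a new item of type (iii). The invariant is preserved. ∎

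For constant $B$, a cursor can simply generate its whole node. Combining Lemma 3.2 with the type of recursion used in [DMPST24] already gives the following.

**Theorem 3.3.** *For every fixed $\varepsilon>0$, there is a Gaussian noise vector of cost at most $(1+\varepsilon)\gamma_T$ that can be sampled at nondecreasing times in $O(1)$ time per query using $O(\log T)$ words. Both bounds are worst-case and include all tables.*

*Proof.* Let $B$ be a constant power of two and let $H=\lceil\log_BT\rceil$. Compare $t$ and $s$ at their most significant differing base-$B$ digit. This expresses $M_T$ as a sum with one $B\times B$ matrix per node, indexed by the children of the node. The matrix is $M_B$ at height 1, and the strictly lower triangular part of $M_B$ at greater heights.

Every row of the latter matrix is zero or a row of $M_B$. Both matrices therefore have factorizations with squared row and column norms at most $\gamma_B$. Give each node the corresponding Gaussian noise, and add independent noise to each child to make every variance exactly $\gamma_B$.

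The total cost is at most $H\gamma_B=\lceil\log_BT\rceil(\frac1\pi\ln B+O(1))$. This is at most $(1+\varepsilon)\gamma_T$ when $B$ is a large enough constant. Now apply Lemma 3.2. ∎

## 4 Cursors in Constant Time

We return to the noise of Section 2, with $\alpha=1/5$. Let $m=3br$, and assign atom $(a,c)$ to the *slot*
$$(\log_2a\bmod3b,\ \ c/a\bmod r).$$
Each height has at most $3b$ consecutive scales. Hence atoms of one height that are active in the same cell occupy different slots. Each atom is active on an interval of cells, so a cursor only needs to remember $m$ Gaussians. We now replace those Gaussians by a single word.

We twice need to turn a nearly exact sampler into an exact one.

**Lemma 4.1.** *Suppose an algorithm reads from a fixed collection of at most $hT$ independent samples, each of size $\operatorname{polylog}T$. Suppose sample $j$ has law $(1-\beta_j)\mu_j'+\beta_j\mu_j''$, where $\beta_j\le T^{-13}$ and both $\mu'_j$ and $\mu''_j$ can be sampled in expected $\operatorname{polylog}T$ time. Then the algorithm can be simulated exactly by flipping one biased coin at initialization:*

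- *With probability at least $1-T^{-11}$, every sample is drawn on demand from its $\mu_j'$.*
- *Otherwise, all samples are drawn and stored during initialization.*

*The second branch contributes $o(1)$ to the expected time and space.*

*Proof.* Mark sample $j$ independently with probability $\beta_j$, and use $\mu_j''$ exactly for the marked samples. The coin decides whether any mark occurs, which has probability at most $hT^{-12}$. If so, draw the first marked index from its conditional law by a linear scan. Then draw the later marks independently and generate all samples. This takes expected time and space $T\operatorname{polylog}T$. ∎

Let $Q$ be the distribution on $B^{-5}\mathbb Z\cap[-B,B]$ with probabilities proportional to $e^{-x^2/2}$. The *discretized process* of a node is obtained by drawing its variables $z_e$ independently from $Q$. The variables $\xi_{i,v}$ remain Gaussian.

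**Lemma 4.2.** *The law of the Gaussian process on a node equals $(1-\beta)\mu'+\beta\mu''$, where $\mu'$ is the law of the discretized process, $\beta\le T^{-13}$, and $\mu''$ can be sampled in expected $\operatorname{polylog}T$ time.*

*Proof.* Let $\varphi_s$ be the density of $\mathcal N(0,s^2)$. Put $\tau=B^{-4}$ and $s=\sqrt{1+\tau^2}$, and let $f$ be the density of $Q*\mathcal N(0,\tau^2)$. Completing the square gives
$$\frac{f(y)}{\varphi_s(y)}=\frac{B^{-5}\sum_x\varphi_{\tau/s}(x-y/s^2)}{B^{-5}\sum_x\varphi_1(x)},$$
with both sums over the support of $Q$.

If the sums are extended to all of $B^{-5}\mathbb Z$, Poisson summation shows that the numerator and denominator are both $1\pm e^{-\Omega(B^2)}$, because $\tau B^5=B$. Truncation lowers the denominator by $e^{-\Omega(B^2)}$. It can only lower the numerator, and does so by $e^{-\Omega(B^2)}$ when $|y|\le B/2$.

Put $\beta_0=T^{-14}$, and recall that $B\ge h^6$. We conclude that $(1-\beta_0)f\le\varphi_s$ everywhere, and that $f\ge(1-\beta_0)\varphi_s$ on $[-B/2,B/2]$. Thus
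$$f''=\big(\varphi_s-(1-\beta_0)f\big)/\beta_0$$
is a probability density. It is at most $2\varphi_s$ on $[-B/2,B/2]$ and at most $\varphi_s/\beta_0$ elsewhere, so $f''=O(\varphi_2)$. Rejection sampling draws from $f''$ in expected $\operatorname{polylog}T$ time.

Let $F$ be the matrix of coefficients $\hat L$ of the node, with one row per cell and one column for each of its $E\le mB^5$ atoms. Let $\Lambda=\operatorname{diag}(\delta_{i,v}^2)$. Since $\|F\|_{\rm F}^2=O(hB^5)\le B^6$, the matrix $\Lambda-\tau^2FF^\top$ is positive definite. Let $\zeta$ be a centered Gaussian vector with this covariance, and consider $Fy+\zeta$ for an independent vector $y$ with independent coordinates.

If the coordinates have density $\varphi_s$, then $Fy+\zeta$ is Gaussian with covariance $FF^\top+\Lambda$, so it is the process on the node. If they have density $f$, it is the discretized process. Expanding $\varphi_s=(1-\beta_0)f+\beta_0f''$ in each coordinate gives the claimed mixture, with $\beta=1-(1-\beta_0)^E\le T^{-13}$. To sample $\mu''$, condition on at least one coordinate using $f''$, as in Lemma 4.1. ∎

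A *packed word* holds $m$ independent samples $x$ from $Q$, one per slot, each stored as the integer $B^5(x+B)$. Slots are at least $13b$ bits wide. The next lemma is proved in Appendix B.

**Lemma 4.3.** *For some $Z=O(\log T/\log\log T)$, the law of a batch of $Z$ independent packed words equals $(1-T^{-13})\mu'+T^{-13}\mu''$. Here $\mu'$ can be sampled in $O(Z)$ worst-case time and space, and $\mu''$ can be sampled in expected $\operatorname{polylog}T$ time.*

*Proof of Theorem 3.1.* Let $\nu=\sqrt{K/(2\rho)}\,N$, where $K$ is the cost bound of Theorem 2.1 for $\alpha=1/5$. The privacy and variance claims follow from that theorem and Section 1.2. To evaluate (2), we use one cursor for the root and Lemma 3.2 for the other heights. It remains to implement cursors.

*Supplying packed words.* We will need $O(T)$ packed words in total. Apply Lemma 4.1 to the batches of Lemma 4.3. In the likely branch, generate one batch at initialization. Whenever a word is consumed, do $O(1)$ work on the next batch. In the other branch, read stored words. In both cases a word is delivered in $O(1)$ worst-case time.

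*A cursor for the discretized process.* Keep the variables of the active atoms in one word. To move from cell $v$ to cell $v'$, look up a mask of the slots whose atom is active in both cells. Fill the other slots from a fresh packed word.

The coefficients $B^4\hat L_{t,e}$ are integers of absolute value at most $B^5$. For each cell, tabulate their positive and negative parts as two words with the slots in reverse order. Multiplying either word by the stored word leaves the corresponding inner product in the middle slot. No carries cross slots, because $m\cdot B^5\cdot2B^6<B^{13}$.

Take the difference of the two inner products, subtract a tabulated offset, and rescale. Then add $\delta_{i,v'}$ times a fresh Gaussian. This gives the value at $v'$ in $O(1)$ time using $O(1)$ words. The value is stored for repeated use.

*An exact cursor.* At most $T$ cursors are started at each of the $H+1\le h$ heights. Apply Lemma 4.1 to their processes, using Lemma 4.2 and a second, independent coin. In the likely branch we use the cursors just described. In the other branch a cursor is a pointer into a stored process. Averaged over the two coins, the processes are exactly independent Gaussian copies, as Lemma 3.2 requires.

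*Resources.* Queries take $O(1)$ time in every branch. With probability at least $1-2T^{-11}$, both coins choose the likely branch, and the space and initialization time are $O(H+Z)=O(\log T/\log\log T)$. The other branches add $o(1)$ in expectation. The tables are constructed in Appendix B. ∎

**Remark.** Without packing, cursors store $m$ reals each. For every fixed $\alpha\in(0,1]$, this still gives cost $\gamma_T+o(1)$ with $O(Hm)=O(\log^{1+\alpha}T)$ reals per entry in the worst case. Thus the answer to the question of [DMPST24] about memory per entry does not depend on word-level parallelism.

## 5 Conclusion and Open Questions

Constant query time is compatible with the optimal error for Gaussian noise, including its additive constant. The result is asymptotic: the polylogarithmic factors in the table sizes are large, and we make no claim of practicality for these parameters.

We do not know whether the rare branch in Theorem 3.1 can be eliminated while keeping the noise exactly Gaussian. Never taking it makes all bounds worst-case, but may change the distribution of an entry's answers by up to $T^{-10}$ in total variation. It also remains open how few words per entry suffice.

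## A Details for Section 2

*Proof of Lemma 2.2.* **A trigonometric factorization.** Let $\omega_j=(2j-1)\pi/(2n)$, $\Omega=\{\omega_1,\dots,\omega_n\}$ and $\sigma(\omega)=1/(2\sin(\omega/2))$. For $\omega\in\Omega$, define
$$U_{p,\omega}=\sqrt{2\sigma(\omega)/n}\,\sin(\omega p),\qquad U'_{\omega,q}=\sqrt{2\sigma(\omega)/n}\,\cos\big(\omega(q-\tfrac12)\big).$$
The odd function $\Phi(z)=\frac1n\sum_\omega\sigma(\omega)\sin(\omega z)$ satisfies $\Phi(\frac12)=\frac12$. For integers $0<z<2n$,
$$\Phi(z+\tfrac12)-\Phi(z-\tfrac12)=\tfrac1n\sum_\omega\cos(\omega z)=0.$$
Hence $(UU')_{p,q}=\Phi(p+q-\frac12)+\Phi(p-q+\frac12)=\mathbf 1\{p\ge q\}$.

Put $D_0(z)=\frac1n\sum_\omega\sigma(\omega)\cos(\omega z)$. Row $p$ of $U$ has squared norm $D_0(0)-D_0(2p)$, and column $p$ of $U'$ has squared norm $D_0(0)+D_0(2p-1)$.

Splitting $\csc x$ into $1/x$ and a smooth remainder gives
$$D_0(0)=\frac1{2n}\sum_{j=1}^n\csc\frac{(2j-1)\pi}{4n}=\frac2\pi\sum_{j=1}^n\frac1{2j-1}+\frac1\pi\int_0^{\pi/2}\Big(\csc x-\frac1x\Big)dx+O(1/n).$$
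The last sum is $\frac12(\ln(4n)+\gamma_{\rm E})+O(1/n)$, and the integral is $\ln(4/\pi)$. Therefore
$$D_0(0)=\Gamma(n)+O(1/n). \tag{4}$$

Next, $D_0(n)=0$, and for integers $0\le z<2n$,
$$D_0(z)-D_0(z+1)=\frac1n\sum_\omega\sin\big(\omega(z+\tfrac12)\big)=\frac1{2n}\csc\frac{\pi(z+1/2)}{2n}.$$
Sum this identity between $z$ and $n$, and compare with the integral of the monotone summand. It follows that both $D_0(2p)$ and $D_0(2p-1)$ equal $D(p)+O(1/\min(p,n-p))$.

**Passing to atoms.** Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,\pi/2]$ and $\pi/2$ on $[\pi,\infty)$, built from $e^{-1/x}$ in the usual way. On $[0,\pi]$, define
$$\theta_a(\omega)=\cos\chi(a\omega)\,\sin\chi(2a\omega),$$
omitting the first factor when $a=1$ and the second when $a=a_*$. For the intermediate scales, $\theta_a^2=\cos^2\chi(a\omega)-\cos^2\chi(2a\omega)$, so $\sum_a\theta_a^2=1$ by telescoping. The function $\theta_a$ is supported in $[0,\pi/a]$, and in $[\pi/(4a),\pi/a]$ if $a<a_*$.

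Let $\Omega_a=\Omega\cap(0,\pi/a)$, and let $z$ range over $2n/a$ consecutive terms of a progression with difference $a$. For $\omega,\omega'\in\Omega_a$, summing geometric series gives
$$\sum_z\cos(\omega z)\cos(\omega'z)=\sum_z\sin(\omega z)\sin(\omega'z)=\frac na\,\mathbf 1\{\omega=\omega'\}. \tag{5}$$
Put $\iota_c=1$ for $c<n$ and $\iota_n=1/\sqrt2$. By (5), the square matrix $W^a_{\omega,c}=\iota_c\sqrt{2a/n}\,\sin(\omega c)$, indexed by $\Omega_a$ and the centers of scale $a$, is orthogonal. For $e=(a,c)$, set
$$L_{p,e}=\sum_{\omega\in\Omega_a}U_{p,\omega}\,\theta_a(\omega)W^a_{\omega,c},\qquad R_{e,q}=\sum_{\omega\in\Omega_a}W^a_{\omega,c}\,\theta_a(\omega)U'_{\omega,q}.$$

Orthogonality and $\sum_a\theta_a^2=1$ imply that $LR=UU'$, and that the row and column norms are unchanged. Scales greater than $a$ contribute at most
$$\sum_{\omega\in\Omega_a}\frac{2\sigma(\omega)}n\le\sum_{j\le n/a}\frac2{2j-1}=O(\log(2n/a))$$
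to either squared norm. This proves (a).

**Localization.** For $a<a_*$, let $g=\sqrt{a\sigma}\,\theta_a$ and define
$$G_a(z)=\tfrac1n\sum_{\omega\in\Omega}g(\omega)\cos(\omega z),\qquad\tilde G_a(z)=\tfrac1n\sum_{\omega\in\Omega}g(\omega)\sin(\omega z).$$
The product formulas give
$$\begin{aligned}L_{p,e}&=\iota_c\big(G_a(p-c)-G_a(p+c)\big),\\ R_{e,p}&=\iota_c\big(\tilde G_a(c-p+\tfrac12)+\tilde G_a(c+p-\tfrac12)\big).\end{aligned}\tag{6}$$

Extend $g$ by $g(2\pi-\omega)=g(\omega)$, and by zero outside $(0,2\pi)$. The result is smooth, is supported on at most two intervals of length $O(1/a)$, and has $l$th derivative $O(a^{1+l})$ for each fixed $l\ge0$. The sum
$$\Psi(z)=\frac1{2n}\sum_{j=1}^{2n}g(\omega_j)e^{\mathrm i\omega_jz}$$
equals $G_a(z)$ at integers and $\mathrm i\tilde G_a(z)$ at half-integers.

The $l$th differences of the sequence $g(\omega_j)$ are $O(a(a/n)^l)$, and $O(n/a)$ of them are nonzero. Summation by parts therefore gives
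$$|1-e^{\mathrm i\pi z/n}|^l\,|\Psi(z)|=O((a/n)^l).$$
Let $\|z\|$ denote the distance from $z$ to $2n\mathbb Z$, so that $|1-e^{\mathrm i\pi z/n}|\ge2\|z\|/n$. Taking $l=0$ and $l=\kappa$ yields $|\Psi(z)|=O((1+\|z\|/a)^{-\kappa})$.

We have $\|p-c\|=|p-c|$, while $\|p+c\|$ is at least both $|p-c|$ and $\min(p,n-p)$. So (6) proves (b) and the first claim of (c). The second claim follows from (5), which shows that the sum in question equals $\frac1{an}\sum_\omega g(\omega)^2$.

**Smoothness.** We have
$$U_{q,\omega}-U_{q-1,\omega}=\sigma(\omega)^{-1/2}\sqrt{2/n}\,\cos\big(\omega(q-\tfrac12)\big).$$
By (5) with $a=1$, the vectors $\big(\sqrt{2/n}\cos(\omega(q-\frac12))\big)_{q=1}^n$ are orthonormal. The sum in (d) is thus at most $\sum_{\omega\in\Omega_a}(W^a_{\omega,c})^2/\sigma(\omega)$. This is at most $\pi/a$, because $1/\sigma(\omega)\le\omega$. ∎

## B Details for Section 4

### B.1 Proof of Lemma 4.3

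**A piecewise uniform distribution.** Let $\eta$ be a power of two in $(1/(2m^2),1/m^2]$. Split the support of $Q$ into bins of $\Delta$ consecutive points, where $\Delta=\Theta(\eta B^5)$ is a power of two with a sufficiently small implied constant. Keep the $J=O(m^3)$ bins contained in $[-m,m]$, and replace $Q$ on each of them by its minimum over the bin. Since $Q$ is unimodal with largest probability $O(B^{-5})$, the mass lost is
$$O(\Delta B^{-5})+e^{-\Omega(m^2)}\le\eta/4.$$

Normalize, round the bin masses down to multiples of $1/B$, and give the remainder to the heaviest bin. That bin grows by a factor at most $1+J^2/B\le1+\eta/4$. The resulting distribution $Q_0$ satisfies $(1-\eta)Q_0\le Q$. Hence
$$Q=(1-\eta)Q_0+\eta Q_1$$
for some distribution $Q_1$. An alias table [Wal77], padded to a power-of-two length, samples $Q_1$ in $O(1)$ worst-case time.

**Sampling all slots at once.** Let each slot consist of $J$ fields of $13b$ bits. All slots together take $O(m^4b)=O(h^{4/5}\log^5h)=o(h)$ bits, so they fit in a word.

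We sample $Q_0$ in every slot by parallel comparison [FW93]. Mask a random word to obtain a uniform $b$-bit integer in each slot. One multiplication copies this integer into all fields of its slot. One subtraction with guard bits compares the copies with the cumulative bin masses, scaled by $B$. Another multiplication adds up the guard bits within each slot, which gives the bin index. Finally, append $\log_2\Delta$ random bits and add the offset of the first bin.

Independently, *flag* each slot with probability $\eta$, by testing in parallel whether $\log_2(1/\eta)$ random bits are all zero. Resampling the flagged slots from $Q_1$ gives an exact packed word. The time is $O(1)$ plus $O(1)$ per flag.

**Capping the work.** Define $\mu'$ by generating $Z$ words in this way, but erasing all flags if the batch has more than $Z$ of them. This takes $O(Z)$ worst-case time and space.

The probability of more than $Z$ flags is at most $\binom{mZ}{Z}\eta^Z\le(e/m)^Z$. The probability of no flags is $(1-\eta)^{mZ}\ge2^{-Z}$. Capping therefore multiplies the probability of any flag pattern by at most $1+(2e/m)^Z$. Since $m\ge h^{1/5}$, this factor is at most $1+T^{-13}$ for some $Z=O(h/\log h)$.

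Thus $1-T^{-13}$ times the capped law of the flags is bounded above by their true law. The normalized difference is an exchangeable distribution on flag patterns. We sample it in expected $\operatorname{polylog}T$ time by drawing the number of flags and then a uniform subset of that size. Filling the flagged slots from $Q_1$ and the others from $Q_0$ defines $\mu''$. ∎

### B.2 Constructing the Tables

For each height, the tables contain $O(1)$ words per cell and per pair of cells of one node. They also contain the at most $B^2$ factors $\lambda_u$, the partial sums $w_i$, the two coin biases, and the descriptions of $Q_0$ and $Q_1$. Their total size is $\operatorname{polylog}T$, and they can be computed in $\operatorname{polylog}T$ time once the coefficients $\hat L$ are known.

For a root atom, $L_{p,e}$ is an explicit sum of $n/a\le2B^3$ terms. For the other atoms we need $G_a(z)$ for $|z|\le ra$, with error $o(B^{-4})$. This value is the midpoint rule with $n/a$ points for
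$$\frac1\pi\int_0^{\pi/a}g(\omega)\cos(\omega z)\,d\omega.$$
The integrand has derivative $O(ra^2)$, so the rule with $P$ points has error $O(r/P)$. Using $\min(n/a,B^5)$ points therefore approximates $G_a(z)$ within $O(rB^{-5})$, which suffices.
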